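\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\calU}{\mathcal U}
\newcommand{\calG}{\mathcal G}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Ginzburg--Landau vortices on surfaces with conical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the minimal Ginzburg--Landau energy up to $o(1)$, and identify the limits of minimizers, for tangent vector fields on a compact oriented surface with any number of conical points of arbitrary angles. This extends a theorem of Cofoid, Golovaty, Sandier and Sternberg for a circular cone and corrects it at the angle $2\pi/3$. We also prove the radial symmetry of the core at the tip, which they conjectured, for degree one at every angle below $2\pi$ and for degree zero at angles between $2(\sqrt2-1)\pi$ and $2\pi$.
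\end{abstract}

\maketitle

\section{Introduction}

A conical point frustrates orientational order on a surface, because a direction carried around it does not return to itself. The point behaves as a defect of fractional charge, and it can lower that charge by exchanging vortices with the rest of the surface. Physicists have studied this exchange for liquid crystals on cones of positive and of negative curvature \cite{LN,VZN}. Its natural mathematical setting is the Ginzburg--Landau energy
\begin{equation}\label{energy}
E_\e(u,M)=\int_M\frac12|Du|^2+\frac1{4\e^2}(1-|u|^2)^2\,dS,
\end{equation}
where $u$ is a tangent vector field on a surface $M$ and $D$ is the covariant derivative. The limit $\e\to0$ is well understood on planar domains \cite{AP,BBH} and on smooth closed surfaces \cite{IJ}.

Cofoid, Golovaty, Sandier and Sternberg \cite{CGSS} treated a flat circular cone of angle $\alpha<2\pi$, with unit boundary data $g\in H^s$, $s>1/2$, of degree $\bar d$. Their Theorems 5.1 and 5.2 give the convergence of minimizers and, for $\bar d\ne1$, the minimal energy up to $o(1)$. They assert that the degree at the tip is $0$ if $\bar d\le0$ and $\alpha>2\pi/3$, and is $1$ otherwise. The expansion contains the energy of a core at the tip. They expect this core to be radial but leave the question open \cite[Section 4.1]{CGSS}.

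We improve on these results in three ways. First, Theorem \ref{main} gives the convergence and the expansion on every compact connected oriented surface with conical points, in the sense of Section 2. The genus, the curvature, the number of conical points and their angles $\alpha\in(0,\infty)$ are arbitrary. The boundary may be empty, and otherwise the data need only lie in $H^{1/2}$. The theorem holds for sections of a Hermitian line bundle, so it covers line fields and cross fields too. Several distributions of degrees may have the same energy to leading order, and the theorem decides between them.

Second, such a tie occurs on the circular cone when $\alpha=2\pi/3$ and $\bar d\le0$. There the rule quoted above is not correct, and no rule involving only $\alpha$ and $\bar d$ can be. Theorem \ref{critical} shows that the tip binds one more vortex with an energy $b>1/3$, and that its degree is found by comparing $b$ with an explicit quantity depending on $g$. Both degrees occur.

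Third, Theorem \ref{radial} shows that the radial field is the unique minimizer of the core problem, for every $\e>0$, in the following cases: degree one and $\alpha\le2\pi$, which is the optimal range, and degree zero and $2(\sqrt2-1)\pi\le\alpha<2\pi$. This does not settle the whole question in \cite{CGSS}: degree zero with $2\pi/3\le\alpha<2(\sqrt2-1)\pi$ remains open. The flat disc with degree one is a problem of Brezis, solved recently by Chen, Liu, Wei and Yang \cite{CLWY} and, in all dimensions, by Ignat and Nguyen \cite{IN}. We use their idea of comparing the finite and entire profiles. The new step is a change of radial variable which compares a vortex of real order $\nu>1$ with the planar vortex of degree one. Related work on cones concerns nonradial critical points, which are constructed in \cite{CLWY2} by varying the angle.

Section 2 fixes the setting. Sections 3 and 4 contain the lower and upper bounds, which are combined in Section 5. Section 6 is devoted to radial symmetry and Section 7 to the circular cone.

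\section{Preliminaries}

\subsection{The flat cone}
Let $\alpha>0$ and $\kappa=2\pi/\alpha$. The flat cone of angle $\alpha$ has coordinates $r\ge0$, $\theta\in\R/\alpha\Z$ and metric $dr^2+r^2d\theta^2$. We write $B_R=\{r<R\}$. A field of holonomy $h\in\R/\Z$ is a complex function of $r>0$ and $\theta\in\R$ such that
\begin{equation}\label{jump}
u(r,\theta+\alpha)=e^{2\pi ih}u(r,\theta).
\end{equation}
We denote by $E^\flat_\e$ the energy \eqref{energy} of such a field, computed with the flat metric and the ordinary gradient.

If $u$ does not vanish on a positively oriented circle, its \emph{charge} there is the increment of $\frac1{2\pi}\arg u$. The charge lies in $h+\Z$ for a circle centered at the tip, and in $\Z$ for the boundary of a disc that misses the tip. Tangent vector fields correspond to $h=1/\kappa$. For them, the charge $q$ at the tip and the degree $d$ of \cite{CGSS} are related by
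\begin{equation}\label{degree}
q=d-1+1/\kappa .
\end{equation}

The field $e^{i\kappa q\theta}$ has charge $q$, and its energy in $B_R\setminus B_r$ is $\pi\kappa q^2\log(R/r)$. The \emph{core problem}, posed for fields of holonomy $q$, is
\begin{equation}\label{core}
I(R;\kappa,q)=\min\{E^\flat_1(u,B_R):u=e^{i\kappa q\theta}\text{ on }\partial B_R\}.
\end{equation}
Extending competitors by $e^{i\kappa q\theta}$ shows that $I(R;\kappa,q)-\pi\kappa q^2\log R$ is nonincreasing in $R$. We call its limit $\gamma(\kappa,q)\in[-\infty,\infty)$. Then $\gamma:=\gamma(1,\pm1)$ is the constant of \cite{BBH}.

\subsection{Surfaces with conical points}
Let $M$ be a compact connected oriented surface with smooth, possibly empty, boundary, and let $P$ be a finite set of interior points. On $M\setminus P$ we are given a smooth metric and a smooth Hermitian line bundle with a metric connection $D$. Sections will be called fields.

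We assume that a neighborhood of each $x\in P$ is identified with a ball about the tip of a flat cone of angle $2\pi/\kappa_x$, and fields with functions satisfying \eqref{jump} for some $h_x$, in such a way that the metric and the connection are
\begin{equation}\label{chart}
e^{2\omega}(dr^2+r^2d\theta^2),\qquad D=d-iA,\qquad |A|+r|\nabla A|\le Cr^{\delta-1}.
\end{equation}
Here $\delta>0$, and $\omega$ is continuous with $\omega(x)=0$. In particular $A\in L^s$ for some $s>2$. For the tangent bundle and its tensor powers, the bound on $A$ holds if $|\nabla\omega|+r|\nabla^2\omega|\le Cr^{\delta-1}$. At an interior point $x\notin P$, isothermal coordinates provide such a chart with $\kappa_x=1$ and $h_x=0$. We fix an oriented chart at each point and write $B_r(x)$ for its coordinate balls, and $B_r(S)=\bigcup_{x\in S}B_r(x)$. By conformal invariance, $\int|Du|^2$ may be computed in the flat metric of a chart.

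Let $g$ be a unit field of class $H^{1/2}$ on $\partial M$. By the lifting theorem for $H^{1/2}$ in one dimension \cite{BBM}, it is the product of a smooth unit field $g_0$ and of $e^{i\psi}$, with $\psi\in H^{1/2}$ real. We denote by $H^1_g$ the set of fields with $u,Du\in L^2$ and trace $g$. The direct method gives minimizers of $E_\e$ in $H^1_g$, and truncation shows that they satisfy $|u|\le1$.

For a unit field, the current $j(u)=\langle iu,Du\rangle$ satisfies $dj(u)=-\Omega$, where the curvature form $\Omega$ equals $dA$ in a chart and is integrable. Suppose that a field with trace $g$ is bounded away from zero outside finitely many small disjoint discs, one of which is centered at each point of $P$. By Stokes' formula its charges around these discs satisfy
\begin{equation}\label{total}
\sum_xq_x=\bar q:=\frac1{2\pi}\Big(\int_{\partial M}j(g_0)+\int_M\Omega\Big).
\end{equation}
Applying this to a field with nondegenerate zeros shows that $k=\bar q-\sum_{x\in P}q_x$ is an integer whenever $q_x\in h_x+\Z$. We set
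\begin{equation}\label{mdef}
m=\min\Big\{\sum_{x\in P}\kappa_xq_x^2+\Big|\bar q-\sum_{x\in P}q_x\Big|\ :\ q_x\in h_x+\Z\Big\}.
\end{equation}
Since charges outside $P$ are integers, every system of charges satisfying \eqref{total} has
\begin{equation}\label{atleastm}
\sum_x\kappa_xq_x^2\ge m .
\end{equation}
Equality holds exactly when $(q_x)_{x\in P}$ attains \eqref{mdef} and the other nonzero charges are $|k|$ charges equal to $\sgn k$. In that case, comparing $q_x$ with $q_x\pm1$ shows that each pair $(\kappa,q)=(\kappa_x,q_x)$ satisfies
\begin{equation}\label{stable}
2\kappa|q|\le\kappa+1 .
\end{equation}

\subsection{The renormalized energy}
Let $S\supset P$ be a finite set of interior points and let $u\in H^1_{\rm loc}(M\setminus S)$ be a unit field. Near $x\in S$ we have $u=e^{i(\kappa_xq_x\theta+\psi_x)}$ with $\psi_x$ single valued. On $U=B_{r_0}(x)\setminus B_\eta(x)$,
\begin{equation}\label{annulus}
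\frac12\int_U|Du|^2=\pi\kappa_xq_x^2\log\frac{r_0}\eta+\frac12\int_U|d\psi_x-A|^2-\kappa_xq_x\int_U\langle d\theta,A\rangle .
\end{equation}
The last integral converges absolutely as $\eta\to0$. Hence
\[
W(u)=\lim_{\eta\to0}\Big(\frac12\int_{M\setminus B_\eta(S)}|Du|^2-\pi\sum_{x\in S}\kappa_xq_x^2\log\frac1\eta\Big)
\]
exists in $(-\infty,\infty]$, and is finite if and only if every $\nabla\psi_x$ is square integrable.

\begin{Def}
The class $\calU$ consists of all such fields $u$ with trace $g$ for which $W(u)<\infty$, equality holds in \eqref{atleastm}, and $q_x\ne0$ on $S\setminus P$. The set $S=S(u)$ depends on $u$. For $u\in\calU$ we put
\[
\calG(u)=W(u)+\sum_{x\in S(u)}\gamma(\kappa_x,q_x).
\]
\end{Def}

\section{Lower bound for $E_\e(\cdot,M)$}

We attach two successive collars to $M$, obtaining $M\subset M_1\subset M_2$, and extend the metric and the connection smoothly. We extend $g$ to a unit field $G\in H^1(M_2\setminus M)$ which is smooth near the closure of $M_2\setminus M_1$. Fields in $H^1_g$ are extended by $G$. This changes neither $\bar q$ nor $m$, and it adds the same constant to $E_\e$ and to $W$. If $\partial M$ is empty, then $M=M_1=M_2$.

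\begin{Def}
A sequence of $H^1$ fields $w_\e$ on $M_2$, with $\e\to0$, is \emph{tame} if $w_\e=G$ outside $M_1$, $|w_\e|\le1$, and
\[
|Dw_\e|\le C/\e\ \text{ at distance at least $\e$ from }P,\qquad\int_{M_2}(1-|w_\e|^2)^2\le C\e^2 .
\]
\end{Def}

For tame sequences the ball construction of \cite{Jer,San} takes a simple form. As in \cite{CGSS}, we keep a ball centered at each conical point.

\begin{Prop}\label{balls}
Let $w_\e$ be tame. Along a subsequence there are sets $X_\e\supset P$ of bounded cardinality, converging to a finite set $S'$, and constants $\lambda,r_*,C>0$ with the following properties. If $N_r$ is the $r$-neighborhood of $X_\e$ in the flat metrics of the charts at $S'$, then $|w_\e|\ge1/2$ outside $N_{\lambda\e}$ and
\begin{equation}\label{inside}
E_\e(w_\e,N_r)\ge\pi m\log\frac r\e-C\qquad\text{for }\e\le r\le r_* .
\end{equation}
\end{Prop}

\begin{proof}
If $|w_\e|<1/2$ at a point at distance at least $2\e$ from $P$, the integral of $(1-|w_\e|^2)^2$ over the $\e$-neighborhood of that point is at least $c\e^2$. A maximal $2\e$-separated set of such points therefore has bounded cardinality. Let $X_\e$ be its union with $P$. We extract a subsequence along which $X_\e$ converges, and take $\lambda$ large and $r_*$ small.

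Choose $\Lambda>2$ so that, on each of the flat cones involved, a ball of radius $r$ whose center is farther than $\Lambda r$ from the tip is a Euclidean disc. Start with the balls of common radius $r=\lambda\e$ centered at $X_\e$. While all centers are more than $\Lambda r$ apart, increase $r$ continuously. Whenever two centers are within $\Lambda r$, discard one that is not in $P$ and multiply $r$ by $\Lambda+1$. Each earlier ball lies in one of the later balls, so the annuli swept out during continuous growth are disjoint. There are at most $\#X_\e$ jumps, so the skipped radii have bounded measure for $dr/r$.

Continuous growth first takes place at a radius $r\le C\e$. At that moment the gradient bound shows that the charges are bounded. Later charges are sums of these, so they are bounded too.

Let $\Sigma$ be one of the growing circles. Denote its center by $x$, its charge by $q_x$ and its length by $\ell=2\pi r/\kappa_x$. With $\rho=|w_\e|$, we have $\ell\le\int_\Sigma\rho^{-2}\le\ell+4\int_\Sigma(1-\rho^2)$. The Cauchy--Schwarz inequality gives
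\begin{equation}\label{circle}
\frac12\int_\Sigma|Dw_\e|^2\ge\frac{(2\pi q_x-\int_\Sigma A)^2}{2\int_\Sigma\rho^{-2}}
\ge\frac{\pi\kappa_xq_x^2}r-C\int_\Sigma\Big(\frac{|A|}r+\frac{1-\rho^2}{r^2}\Big).
\end{equation}
For each center, H\"older's inequality bounds the integral in $r$ of the error by $C\|A\|_{L^s}+C\e^{-1}\|1-\rho^2\|_{L^2}\le C$. We sum over the centers, use \eqref{atleastm} and integrate in $r$ to obtain \eqref{inside}.
\end{proof}

To produce tame sequences we compare the energies at $\e$ and $2\e$, a device that goes back to \cite{dPF,Str}. We also use the standard elliptic estimate, obtained by rescaling balls of radius $c\e$ (cf. \cite[Appendix]{BBH93}): if $|w|\le1$, $|D^*Dw|\le2\e^{-2}$ in $M_1\setminus P$ and $w=G$ outside $M_1$, then $|Dw|\le C/\e$ at distance at least $\e$ from $P$. The rescaled coefficients are bounded by \eqref{chart}, and $G$ is smooth near $\partial M_1$.

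\begin{Lem}\label{rough}
Let $e(\e)$ be the minimum of $E_\e(\cdot,M_2)$ among fields equal to $G$ outside $M_1$. Then $e(\e)\ge\pi m\log(1/\e)-C$ for $\e\le1$. Moreover, $\gamma(\kappa,q)$ is finite whenever \eqref{stable} holds.
\end{Lem}

\begin{proof}
Since $e$ is monotone, it suffices to bound $a_j=e(2^{-j})-\pi mj\log2$ from below. If there is no such bound, then along a subsequence $a_j\to-\infty$ and $a_j\le a_{j-1}$. For $\e=2^{-j}$ and a minimizer $w_\e$,
\[
\frac3{16\e^2}\int(1-|w_\e|^2)^2=E_\e(w_\e,M_2)-E_{2\e}(w_\e,M_2)\le e(\e)-e(2\e)\le\pi m\log2 .
\]
By the Euler--Lagrange equation, $w_\e$ is then tame, and \eqref{inside} contradicts $a_j\to-\infty$.

Now take $M=B_1$ in a flat cone and $g=e^{i\kappa q\theta}$. Under \eqref{stable} we have $\kappa(q-k)^2+|k|\ge\kappa q^2$ for all $k\in\Z$, so $m=\kappa q^2$. The bound just proved gives $\gamma(\kappa,q)>-\infty$.
\end{proof}

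\begin{Thm}\label{lower}
Let $u_\e\in H^1_g$ satisfy $E_\e(u_\e,M)\le\pi m\log(1/\e)+C$. Along a subsequence, $u_\e$ converges in $L^2$ to some $u\in\calU$, and
\begin{equation}\label{liminf}
\liminf_{\e\to0}\Big(E_\e(u_\e,M)-\pi m\log\frac1\e\Big)\ge\calG(u).
\end{equation}
If $|u_\e|\le1$ and the expression in parentheses tends to $\calG(u)$, the convergence is strong in $H^1_{\rm loc}(M\setminus S(u))$.
\end{Thm}

\begin{proof}
\emph{Step 1: regularization.} Truncation lowers the energy and changes $u_\e$ by $o(1)$ in $L^2$, so we assume $|u_\e|\le1$. Following an idea of \cite{AB}, let $w_\e$ minimize
\[
E_\e(w,M_2)+\frac1{2\e^2}\int_{M_2}|w-u_\e|^2
\]
among fields equal to $G$ outside $M_1$. Then $|w_\e|\le1$ and $D^*Dw_\e=\e^{-2}(u_\e-|w_\e|^2w_\e)$ in $M_1\setminus P$. The terms without derivatives add up to a convex function of $w$. Hence
\begin{equation}\label{convex}
E_\e(u_\e,M_2)\ge E_\e(w_\e,M_2)+\frac1{2\e^2}\|u_\e-w_\e\|_{L^2}^2+\frac12\|D(u_\e-w_\e)\|_{L^2}^2 .
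\end{equation}
In particular $u_\e-w_\e\to0$ in $L^2$. By Lemma \ref{rough}, $E_\e(w_\e,M_2)-E_{2\e}(w_\e,M_2)\le C$, so $w_\e$ is tame.

\emph{Step 2: compactness.} Proposition \ref{balls} gives
\begin{equation}\label{outside}
E_\e(w_\e,M_2\setminus N_r)\le\pi m\log\frac1r+C\qquad(\e\le r\le r_*).
\end{equation}
After extraction, $w_\e$ converges to a unit field $u$, strongly in $L^2$ and weakly in $H^1_{\rm loc}(M_2\setminus S')$. Also, the energy measures converge on $M_2\setminus S'$ to $\frac12|Du|^2dS+\sigma$, with $\sigma\ge0$. By \eqref{outside},
\[
\frac12\int_{M_2\setminus B_\eta(S')}|Du|^2+\sigma(M_2\setminus B_\eta(S'))\le\pi m\log\frac1\eta+C .
\]
Comparing with \eqref{annulus}, we find that the charges of $u$ give equality in \eqref{atleastm}, that every $\nabla\psi_x$ is square integrable, and that $\sigma$ is finite.

It follows that $u$ is of class $H^1$ near each point of $S'\setminus P$ with zero charge. At a point with nonzero charge, $|Du|^2$ is not integrable on any sector. Since $u=G$ outside $M$, such a point lies in the interior of $M$. Thus $u\in\calU$, with $S=S(u)\subset S'$.

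\emph{Step 3: passing to the flat energy.} Let $1\le p<2$. The set $N_{2r}$ has area at most $Cr^2$. By \eqref{outside}, the integral of $|Dw_\e|^p$ over $N_{2r}\setminus N_r$ is at most $Cr^{2-p}|\log r|^{p/2}$. The same bound with $r=\e$ holds on $N_\e$. Summing over dyadic radii shows that $Dw_\e$ is bounded in $L^p$.

Below, $o_\eta(1)$ denotes a quantity that tends to zero when first $\e\to0$ and then $\eta\to0$. In a chart we have $|\nabla w_\e|\le|Dw_\e|+|A|$, with $A\in L^s$ and $s>2$. Moreover, the potential energy is bounded and $\omega$ is continuous. Therefore
\begin{equation}\label{flatten}
E^\flat_\e(w_\e,U)\le E_\e(w_\e,U)+o_\eta(1)\qquad\text{for }U\subset B_\eta(x),\ x\in S.
\end{equation}

\emph{Step 4: the cores.} Fix $x\in S$ and omit it from the notation. Since $\sigma$ is finite and $\nabla\psi_x\in L^2$, \eqref{annulus} and \eqref{flatten} give
\[
E^\flat_\e(w_\e,B_\eta\setminus B_{\eta/2})\le\pi\kappa q^2\log2+o_\eta(1).
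\]
For small $\e$ we have $|w_\e|\ge1/2$ on this annulus. The charge of $w_\e$ there is $q$, because $w_\e/|w_\e|\rightharpoonup u$ in $H^1$ and charges belong to a discrete set. So there is $r_\e\in[\eta/2,\eta]$ such that $w_\e=\rho e^{i(\kappa q\theta+\chi)}$ on $\partial B_{r_\e}$, with $\chi$ periodic and
\[
\int_0^\alpha\frac12\rho_\theta^2+\frac12\rho^2(\kappa q+\chi_\theta)^2+\frac{r_\e^2}{4\e^2}(1-\rho^2)^2\,d\theta\le\pi\kappa q^2+o_\eta(1).
\]
This forces $\rho\to1$ uniformly as $\e\to0$, and then
\[
\int_0^\alpha\rho_\theta^2+\chi_\theta^2+\frac{r_\e^2}{\e^2}(1-\rho^2)^2\,d\theta=o_\eta(1).
\]
On $B_{2r_\e}\setminus B_{r_\e}$ we interpolate, linearly in $\log r$, from $\rho$ to $1$ and from $\chi$ to its mean. By Poincar\'e's inequality the flat energy of this layer is at most $\pi\kappa q^2\log2+o_\eta(1)$. Up to a constant phase and a dilation, we have built a competitor for $I(2r_\e/\e;\kappa,q)$. Hence
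\[
E^\flat_\e(w_\e,B_{r_\e})\ge\pi\kappa q^2\log\frac{r_\e}\e+\gamma(\kappa,q)-o_\eta(1).
\]
On $B_\eta\setminus B_{r_\e}$ we use \eqref{circle} with $A=0$, where the total error is $O(\e/\eta)$. Together with \eqref{flatten} this yields
\begin{equation}\label{corebound}
E_\e(w_\e,B_\eta(x))\ge\pi\kappa_xq_x^2\log\frac\eta\e+\gamma(\kappa_x,q_x)-o_\eta(1).
\end{equation}

\emph{Step 5: conclusion.} Summing \eqref{corebound} over $S$ shows that the energy of $w_\e$ is bounded on $M_2\setminus B_\eta(S)$. On this set, weak convergence gives
\[
\int|Dw_\e|^2=\int|Du|^2+\int|D(w_\e-u)|^2+o(1).
\]
We add the core bounds, use \eqref{convex}, and cancel the energy of $G$:
\begin{multline*}
E_\e(u_\e,M)-\pi m\log\frac1\e\\
\ge\calG(u)+\frac12\|D(u_\e-w_\e)\|_{L^2}^2+\frac12\int_{M_2\setminus B_\eta(S)}|D(w_\e-u)|^2-o_\eta(1).
\end{multline*}
Both \eqref{liminf} and the last assertion follow.
\end{proof}

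\begin{Rem}
When equality holds in \eqref{stable}, the energy bound allows a vortex to approach a conical point at any rate. Step 4 needs no information on that rate, because all such configurations compete in \eqref{core}.
\end{Rem}

\section{Upper bound for $\min_uE_\e(u,M)$}

\begin{Prop}\label{upper}
The class $\calU$ is not empty. For each $u\in\calU$ there are $u_\e\in H^1_g$ such that $u_\e\to u$ in $L^2$ and
\[
E_\e(u_\e,M)=\pi m\log\frac1\e+\calG(u)+o(1).
\]
\end{Prop}

\begin{proof}
Choose a set $S$ and charges that satisfy \eqref{total} and give equality in \eqref{atleastm}. Take a smooth field on $M\setminus S$ with nondegenerate zeros, equal to $g_0$ on $\partial M$ and to $e^{i\kappa_xq_x\theta}$ near each $x\in S$. By \eqref{total}, the degrees of its zeros add up to zero. As $M\setminus S$ is connected, we can enclose the zeros in a topological disc and remove them. We normalize the result and multiply it by $e^{i\psi}$, where $\psi$ has been extended in $H^1$ with support near $\partial M$. This gives an element of $\calU$.

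Now let $u\in\calU$. Let $c_x$ be the mean of $\psi_x$ over $B_{2\eta}(x)\setminus B_\eta(x)$. Replace $\psi_x$ by $c_x+\xi(r/\eta)(\psi_x-c_x)$, where the cutoff $\xi$ equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. By Poincar\'e's inequality, the change in $\nabla\psi_x$ tends to zero in $L^2$ as $\eta\to0$. By \eqref{annulus}, the new field $u^\eta$ satisfies $W(u^\eta)\to W(u)$.

Fix $R$. For $R\e<\eta$, replace $u^\eta$ in $B_{R\e}(x)$ by a minimizer of $I(R;\kappa_x,q_x)$, rescaled and multiplied by $e^{ic_x}$. Since $\omega(x)=0$ and $\|A\|_{L^2(B_{R\e}(x))}\to0$, the resulting field has energy
\[
\pi m\log\frac1\e+W(u^\eta)+\sum_{x\in S}\big(I(R;\kappa_x,q_x)-\pi\kappa_xq_x^2\log R\big)+o(1)
\]
as $\e\to0$. We conclude by letting $\eta\to0$ and $R\to\infty$ slowly enough.
\end{proof}

\section{The limiting field and the expansion of the energy}

\begin{Thm}\label{main}
Let $M$, $D$ and $g$ be as in Section 2, and let $m$ be given by \eqref{mdef}. Then $\calG$ attains a finite minimum on $\calU$, and
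\[
\min_{H^1_g}E_\e(\cdot,M)=\pi m\log\frac1\e+\min_{\calU}\calG+o(1)\qquad\text{as }\e\to0 .
\]
Every sequence of minimizers with $\e\to0$ has a subsequence that converges to a minimizer $u_*$ of $\calG$, in $L^2(M)$ and strongly in $H^1_{\rm loc}(M\setminus S(u_*))$. The field $u_*$ is harmonic, that is, $d^*j(u_*)=0$ away from $S(u_*)$. Its charges at the conical points attain \eqref{mdef}. Its other singularities are $|k|$ interior vortices of degree $\sgn k$, where $k=\bar q-\sum_{x\in P}q_x$.
\end{Thm}

\begin{proof}
By \eqref{stable} and Lemma \ref{rough}, $\calG$ is real valued. Proposition \ref{upper} gives
\[
\limsup_{\e\to0}\Big(\min E_\e-\pi m\log\frac1\e\Big)\le\inf_\calU\calG<\infty .
\]
So Theorem \ref{lower} applies to any sequence of minimizers. It yields a subsequence and a limit $u_*\in\calU$ for which the corresponding lower limit is at least $\calG(u_*)$. Hence $u_*$ minimizes $\calG$, the expansion holds, and the convergence is strong. The variations $e^{it\chi}u_*$, with $\chi$ supported away from $S(u_*)\cup\partial M$, show that $u_*$ is harmonic. The description of the charges is the case of equality in \eqref{atleastm}.
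\end{proof}

When \eqref{mdef} has several solutions, the core energies take part in choosing among them. A selection of the same kind occurs for planar problems with a general vacuum manifold \cite{MRV}.

\section{Radial symmetry of the core}

We now study \eqref{core}. For $\nu>0$, the field $f(r)e^{\pm i\nu\theta}$ is a critical point when
\begin{equation}\label{ode}
f''+\frac{f'}r-\frac{\nu^2}{r^2}f+(1-f^2)f=0 .
\end{equation}
We use the following classical facts; see \cite{HH}, and \cite{INSZ} for real $\nu$. Equation \eqref{ode} has a unique positive solution $f=f_{\nu,R}$ with $f(0)=0$, $f(R)=1$, and a unique positive solution $F_\nu$ with $F_\nu(0)=0$, $F_\nu(\infty)=1$. Both have positive derivative for $r>0$. As $r\to0$, both behave like a positive multiple of $r^\nu$, together with their first derivatives. As $r\to\infty$, we have $r^2(1-F_\nu^2)\to\nu^2$ and $F_\nu'=O(r^{-3})$.

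We also use a consequence of Mironescu's theorem \cite{Mir} (see also \cite{CLWY,GPS}): \emph{no compactly supported perturbation lowers the energy $E^\flat_1$ of $F_1(r)e^{i\theta}$ in the plane.}

A \emph{profile} is a locally Lipschitz function $\varphi:(0,\infty)\to[0,1]$ with $\varphi(0^+)=0$ and $1-\varphi=O(r^{-2})$ at infinity. For a profile we set
\[
J_\nu(\varphi)=\lim_{R\to\infty}\Big(\int_0^R\Big(\varphi'^2+\frac{\nu^2}{r^2}\varphi^2+\frac12(1-\varphi^2)^2\Big)r\,dr-\nu^2\log R\Big).
\]
Testing \eqref{core} with $\varphi(r)e^{i\kappa q\theta}/\varphi(R)$ shows that
\begin{equation}\label{gammaJ}
\gamma(\kappa,q)\le\frac\pi\kappa J_{\kappa|q|}(\varphi).
\end{equation}

\begin{Thm}\label{radial}
Let $\nu=\kappa|q|>0$. Assume that
\[
\text{\rm(a)}\quad2\nu\le\kappa,\qquad\text{or}\qquad\text{\rm(b)}\quad\kappa\ge1\ \text{ and }\ 2\le2\nu\le\kappa+\frac1\kappa .
\]
Then for every $R>0$ the unique minimizer of \eqref{core} is $f_{\nu,R}(r)e^{i\kappa q\theta}$, and $\gamma(\kappa,q)=\frac\pi\kappa J_\nu(F_\nu)$.

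In particular, this holds for tangent vector fields of degree one if $0<\alpha\le2\pi$, and of degree zero if $2(\sqrt2-1)\pi\le\alpha<2\pi$.
\end{Thm}

The case $\kappa=\nu=1$ is the theorem of \cite{CLWY,IN}. The proof rests on three lemmas about \eqref{ode}. Throughout, $t=\log r$.

\subsection{Comparison of profiles}

\begin{Lem}\label{dual}
Let $\chi>0$ be smooth on $(0,\infty)$, with $r\chi'/\chi$ bounded and tending to $0$ at infinity. Put $V=\nu^2/r^2-(\chi''+\chi'/r)/\chi$. Then every profile satisfies
\[
J_\nu(\varphi)\ge\limsup_{R\to\infty}\Big(\int_0^R\big(V-\tfrac12V^2\big)r\,dr-\nu^2\log R\Big).
\]
In particular, $F_\nu$ minimizes $J_\nu$.
\end{Lem}

\begin{proof}
Integrate the identity
\[
r\varphi'^2+\frac{\nu^2}r\varphi^2=r\chi^2\big((\varphi/\chi)'\big)^2+\big(r\chi'\varphi^2/\chi\big)'+rV\varphi^2,
\]
and use $V\varphi^2+\frac12(1-\varphi^2)^2\ge V-\frac12V^2$. For $\varphi=\chi=F_\nu$ we have $V=1-\varphi^2$, and equality holds.
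\end{proof}

\begin{Lem}\label{finite}
Let $f=f_{\nu,R}$, $F=F_\nu$, $y=f/F$ and $y_0=y(0^+)$. Then $y\ge y_0>1$, and the function $H=f^2-y_0^2F^2$ satisfies $H_t\ge2H\ge0$ on $(0,R)$.
\end{Lem}

\begin{proof}
We first show that $p=F_t/F>0$ is nonincreasing. It tends to $\nu$ as $r\to0$ and to $0$ as $r\to\infty$. Since $(r^\nu(F_t-\nu F))_t=-r^{\nu+2}F(1-F^2)<0$, we have $p<\nu$. Differentiating $p_t=\nu^2-p^2-r^2(1-F^2)$ gives
\[
p_{tt}=2(1-p)p_t+2B,\qquad B=pr^2F^2+p^2-\nu^2 .
\]
Suppose that $(t_0,t_1)$ is a maximal interval on which $p_t>0$. Because $0<p<\nu$, the limits of $p$ force both endpoints to be finite. Then $p_t$ vanishes at both, and $B(t_0)\ge0\ge B(t_1)$. But $B$ is strictly increasing on this interval, a contradiction. It follows that $F(\tau r)/F(r)$ is nondecreasing in $r$ for each $\tau\in(0,1)$.

The equations for $f$ and $F$ give $(rF^2y')'=rF^4y(y^2-1)$, and $rF^2y'\to0$ at the origin. Thus
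\begin{equation}\label{yprime}
\frac{y'(r)}r=\int_0^1\tau\,\frac{F(\tau r)^2}{F(r)^2}\,\big[F^2y(y^2-1)\big](\tau r)\,d\tau .
\end{equation}
If $y_0<1$, then $y$ decreases. If $y_0=1$, then $y\equiv1$ by Gronwall's inequality. Both contradict $y(R)>1$. So $y_0>1$ and $y$ increases.

Now the integrand in \eqref{yprime} is nondecreasing in $r$. Hence $(y^2)'/r$ is nondecreasing, which gives $y^2-y_0^2\le\frac r2(y^2)'$. As $H=F^2(y^2-y_0^2)$ and $F$ increases, $H_t\ge2H$.
\end{proof}

The next lemma is the key step. It compares two entire profiles at radii where the quantities
\[
\Phi_\nu(r)=\int_0^rF_\nu(s)^2\,\frac{ds}s
\]
agree.

\begin{Lem}\label{transplant}
Let $\nu\ge1$, and define $\varrho=\varrho(r)$ by $\Phi_1(\varrho)=\Phi_\nu(r)$. Then
\[
F_1(\varrho)\le F_\nu(r)\qquad\text{and}\qquad\varrho\le r/\nu .
\]
\end{Lem}

\begin{proof}
Assume $\nu>1$. For each order $\mu$ we take $z=F_\mu^2\in(0,1)$ as the independent variable, and write a dot for $d/dz$. The first inequality says that $\Phi_1-\Phi_\nu\ge0$ as a function of $z$.

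\emph{Step 1: a single crossing.} Put $Y_\mu=(\partial_tF_\mu)^2$ and $Z_\mu=r^2(1-z)>0$. The function $Y_\mu$ tends to zero at $z=0$ and $z=1$, and $z_t=2\sqrt{zY_\mu}$. Equation \eqref{ode} gives
\begin{equation}\label{Yeq}
\dot Y_\mu=\mu^2-Z_\mu,\qquad-\ddot Y_\mu=Z_\mu\beta_\mu,\qquad\beta_\mu=\frac1{\sqrt{zY_\mu}}-\frac1{1-z}.
\end{equation}
We have $\beta_1>0$ exactly where $(1-z)^2/z-Y_1$ is positive. By \eqref{Yeq} this function is convex where it is positive, and it vanishes at $z=1$. A positive convex function cannot vanish at both ends of an interval. So $\{\beta_1>0\}$ is an interval with left endpoint $0$.

At a critical point of $Y_\nu-Y_1$ we have $Z_\nu-Z_1=\nu^2-1>0$. At a positive local maximum, $\beta_\nu<\beta_1$ and
\[
Z_1\beta_1\le Z_\nu\beta_\nu<Z_\nu\beta_1,
\]
so $\beta_1>0$. At a negative local minimum the inequalities are reversed, so $\beta_1<0$. Therefore no negative local minimum lies to the left of a positive local maximum. Since $Y_\nu-Y_1$ vanishes at both ends, there is $z_0\in[0,1]$ such that $Y_\nu\ge Y_1$ on $(0,z_0)$ and $Y_\nu\le Y_1$ on $(z_0,1)$.

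Now $\dot\Phi_\mu=\frac12\sqrt{z/Y_\mu}$. Thus $\Phi_1-\Phi_\nu$ starts from $0$, is nondecreasing up to $z_0$, and is nonincreasing afterwards. It remains to show that its limit at $z=1$ is nonnegative.

\emph{Step 2: the limit at $z=1$.} Let
\[
c_\mu=\lim_{r\to\infty}\big(\Phi_\mu(r)-\log(r/\mu)\big),\qquad\Gamma_\mu=\int_0^\infty F_\mu'^2\,r\,dr .
\]
Since $r/\mu\sim(1-z)^{-1/2}$, the limit in question is $c_1-c_\nu$. Integration by parts and \eqref{Yeq} give $\int_0^\infty(1-F_\mu^2)^2r\,dr=\int_0^1Z_\mu\,dz=\mu^2$. Hence, for all $\lambda,\mu>0$,
\[
J_\lambda\big(F_\mu(\mu\,\cdot/\lambda)\big)=\Gamma_\mu+\lambda^2\big(c_\mu-\log\lambda+\tfrac12\big).
\]
By Lemma \ref{dual}, the right side is least when $\mu=\lambda$. Taking $\lambda=\nu$ and then $\lambda=1$, we get
\[
\nu^2(c_\nu-c_1)\le\Gamma_1-\Gamma_\nu\le c_\nu-c_1 .
\]
So $c_\nu\le c_1$, and the first inequality is proved.

\emph{Step 3: the radii.} We now have $d\log\varrho/d\log r=F_\nu(r)^2/F_1(\varrho)^2\ge1$, so $\varrho/r$ is nondecreasing. The inequality $1-F_1(\varrho)^2\ge1-F_\nu(r)^2$ and the asymptotics at infinity show that its limit is at most $1/\nu$.
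\end{proof}

\subsection{Proof of Theorem \ref{radial}}
By conjugation we may assume $q>0$. Let $f=f_{\nu,R}$, $F=F_\nu$ and $U=fe^{i\nu\theta}$. The tip has zero capacity, so the competitors $u$ for which $u-U$ is smooth and compactly supported in $\{0<r<R\}$ are dense in $H^1$. For such a competitor, write
\[
u=U\,v(r,\kappa\theta),\qquad v(r,\phi)=\sum_{n\in\Z}v_n(r)e^{in\phi},
\]
and set $v=1$ for $r\ge R$. Let $\|\cdot\|$ be the $L^2$ norm for $d\phi/2\pi$, and let $\ell_n=\kappa^2n^2+2\nu\kappa n$. Integrating by parts with \eqref{ode}, as in \cite{LM,Mir}, we find $E^\flat_1(u,B_R)-E^\flat_1(U,B_R)=\frac\alpha2Q_f(v)$, where
\[
Q_f(v)=\int f^2\Big(\|v_t\|^2+\sum_n\ell_n|v_n|^2+\frac{r^2f^2}2\big\|1-|v|^2\big\|^2\Big)dt .
\]
We claim that, with $c>0$ independent of $u$,
\begin{equation}\label{coercive}
E^\flat_1(u,B_R)-E^\flat_1(U,B_R)\ge c\int_{B_R}(f^2-|u|^2)^2 .
\end{equation}
In case (a) every $\ell_n$ is nonnegative, and the claim is immediate.

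In case (b) we have
\begin{equation}\label{modes}
\ell_n\ge n^2+2n\qquad\text{for all }n\in\Z .
\end{equation}
This is clear for $n\ge0$. For $n=-j<0$, the bound $2\nu\kappa\le\kappa^2+1$ gives $\ell_n\ge\kappa^2(j^2-j)-j\ge j^2-2j$.

Define $Q_F$ like $Q_f$, with $F$ in place of $f$. In the variable $\Phi=\Phi_\nu(r)$ it reads
\[
Q_F(v)=\int_0^\infty\Big(F^4\|v_\Phi\|^2+\sum_n\ell_n|v_n|^2+\frac{r^2F^2}2\big\|1-|v|^2\big\|^2\Big)d\Phi .
\]
By Lemma \ref{transplant} and \eqref{modes}, no term increases when we replace $F$, $r$, $\ell_n$ by $F_1(\varrho)$, $\varrho$, $n^2+2n$. The result is the same functional for $\kappa=\nu=1$. Up to the factor $\pi$, it is the change in energy when the planar vortex $F_1(\varrho)e^{i\phi}$ is multiplied by $v$. Mironescu's theorem therefore gives $Q_F(v)\ge0$.

With the notation of Lemma \ref{finite},
\[
Q_f(v)-y_0^2Q_F(v)=\sum_n\int H\big(|\partial_tv_n|^2+\ell_n|v_n|^2\big)dt+\int\frac{r^2}2(f^4-y_0^2F^4)\big\|1-|v|^2\big\|^2dt .
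\]
By \eqref{modes}, $\ell_{-1}\ge-1$ and all other $\ell_n$ are nonnegative. The function $a=v_{-1}$ has compact support, so
\[
\int H\big(|a_t|^2-|a|^2\big)dt=\int H|a_t+a|^2dt+\int(H_t-2H)|a|^2dt\ge0 .
\]
Finally, $f^4-y_0^2F^4\ge(1-y_0^{-2})f^4$. This proves \eqref{coercive}, which extends to all competitors by density.

Thus $U$ is a minimizer, and any minimizer $u$ has $|u|=f$. Such a $u$ is smooth for $0<r\le R$, so $u=Ue^{i\chi}$ with $\chi$ single valued and zero on $\partial B_R$. Integrating first over circles, we see that the energies of $u$ and $U$ differ by $\frac12\int f^2|\nabla\chi|^2$. Hence $u=U$.

Extending $f$ by $1$, we have $I(R;\kappa,q)-\pi\kappa q^2\log R=\frac\pi\kappa J_\nu(f)\ge\frac\pi\kappa J_\nu(F_\nu)$. Together with \eqref{gammaJ}, this identifies $\gamma(\kappa,q)$.

For tangent vector fields, \eqref{degree} gives $\nu=1$ in degree one, and (b) holds for all $\kappa\ge1$. In degree zero with $\kappa>1$ it gives $\nu=\kappa-1$. Then (a) holds for $\kappa\le2$, and (b) holds for $2\le\kappa\le1+\sqrt2$. \qed

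\begin{Rem}
If $2\nu>\kappa+1$, then $m<\kappa q^2$ for the core problem. By Theorem \ref{main} and Lemma \ref{dual}, the radial field is then not a minimizer for large $R$. So the range $\alpha\le2\pi$ in degree one is optimal. In degree zero this obstruction only excludes $\alpha<2\pi/3$. We expect symmetry to hold down to $2\pi/3$, but \eqref{modes} fails for $n=-1$ below $2(\sqrt2-1)\pi$. The endpoint concerns the minimality of the planar vortex of degree two among maps with threefold symmetry. The second variation of that vortex is analyzed in \cite{DLMWY}.
\end{Rem}

\section{The circular cone and the critical angle}

We return to the problem of \cite{CGSS}: tangent vector fields on the unit ball of a flat cone, with boundary data of degree $\bar d$. Any $\alpha>0$ is allowed. By \eqref{degree}, condition \eqref{stable} on the degree $d_0$ at the tip reads
\begin{equation}\label{window}
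\frac12-\frac{3\alpha}{4\pi}\le d_0\le\frac32-\frac\alpha{4\pi}.
\end{equation}
The function minimized in \eqref{mdef} is strictly convex in $d_0$. Suppose that $\alpha$ is not an odd multiple of $2\pi/3$, so that neither endpoint in \eqref{window} is an integer. Comparing consecutive values then shows that its only minimizer is the integer in \eqref{window} closest to $\bar d$. For $\alpha<2\pi$, $\alpha\ne2\pi/3$, this is the rule of \cite{CGSS}.

To decide a tie we need the value of $W$. We use the conformal coordinate $\zeta=r^\kappa e^{i\kappa\theta}$ in the unit disc. Write $g=e^{i(\kappa\bar q\theta+\psi)}$ and extend $\psi$ harmonically. Let $\psi^*$ be the real function for which $\psi^*+i\psi$ is holomorphic and $\psi^*(0)=0$. The next formula is a closed form of the computation in \cite[Section 4.2]{CGSS}.

\begin{Lem}\label{Wcone}
Among unit fields with trace $g$, charge $q$ at the tip, and $K$ vortices of common degree $s=\pm1$ at distinct points $\zeta_j\ne0$, the least value of $W$ is
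\begin{multline*}
\frac12\int|\nabla\psi|^2-\pi K\log\kappa-\pi\Big(2sq+1-\frac1\kappa\Big)\sum_j\log|\zeta_j|\\
-\pi\sum_{i\ne j}\log|\zeta_i-\zeta_j|-\pi\sum_{i,j}\log|1-\bar\zeta_i\zeta_j|-2\pi s\sum_j\psi^*(\zeta_j).
\end{multline*}
\end{Lem}

\begin{proof}
Let
\[
\Psi+i\Theta=q\log\zeta+s\sum_j\log\big((\zeta-\zeta_j)(1-\bar\zeta_j\zeta)\big).
\]
On the unit circle $\Theta=\bar q\arg\zeta$. So $u_0=e^{i(\Theta+\psi)}$ has the required trace and charges. Any other such field with finite $W$ is $e^{i\chi}u_0$ with $\chi\in H^1_0$. Since the phase of $u_0$ is harmonic, $W(e^{i\chi}u_0)=W(u_0)+\frac12\int|\nabla\chi|^2$.

We have $|Du_0|=|\nabla(\Psi+\psi^*)|$. The excised discs have radii $\eta^\kappa$ at $0$ and $\kappa|\zeta_j|^{1-1/\kappa}\eta(1+o(1))$ at $\zeta_j$. On the unit circle, $\Psi$ has normal derivative $\bar q$, and both $\Psi$ and $\psi^*$ have mean zero. By Green's formula, $\int\nabla\Psi\cdot\nabla\psi^*$ tends to $-2\pi s\sum_j\psi^*(\zeta_j)$. Similarly, up to $o(1)$, $\frac12\int|\nabla\Psi|^2$ is the sum over the small circles of $-\pi$ times the charge times the value of $\Psi$. Substituting these values gives the formula.
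\end{proof}

Now let $\alpha=2\pi/3$ and $\bar d=-N\le0$. For $N+1$ distinct points of the unit disc, set
\[
\mathcal V(\zeta_0,\dots,\zeta_N)=-\pi\sum_{i\ne j}\log|\zeta_i-\zeta_j|-\pi\sum_{i,j}\log|1-\bar\zeta_i\zeta_j|+2\pi\sum_j\psi^*(\zeta_j).
\]
Let $\mathcal V_{\rm free}$ be the infimum of $\mathcal V$, and $\mathcal V_{\rm tip}$ its infimum under the constraint $\zeta_0=0$. Finally, define the universal constant
\[
b=\tfrac43\gamma-\pi\log3-\gamma\big(3,-\tfrac23\big).
\]

\begin{Thm}\label{critical}
We have $b\ge\pi\big(\frac{29}{24}-\log3\big)>\frac13$. For $\alpha=2\pi/3$ and $\bar d=-N\le0$,
\begin{multline*}
\min_{H^1_g}E_\e=\Big(N+\frac43\Big)\Big(\pi\log\frac1\e+\gamma\Big)-\pi(N+1)\log3+\frac12\int|\nabla\psi|^2\\
+\min\{\mathcal V_{\rm free},\,\mathcal V_{\rm tip}-b\}+o(1).
\end{multline*}
Every limit of minimizers has degree $0$ at the tip if $\mathcal V_{\rm tip}-\mathcal V_{\rm free}<b$, and degree $1$ if $\mathcal V_{\rm tip}-\mathcal V_{\rm free}>b$.

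Both cases occur. For the data $g=e^{i(-2\theta+\tau\sin3\theta)}$, which have degree zero, there is $\tau_c>0$ such that the degree at the tip is $0$ for $0\le\tau<\tau_c$ and $1$ for $\tau>\tau_c$.
\end{Thm}

\begin{proof}
Here $\kappa=3$ and $m=N+\frac43$. The minimum in \eqref{mdef} is attained twice: by $d_0=1$, $q=\frac13$ with $N+1$ vortices, and by $d_0=0$, $q=-\frac23$ with $N$ vortices. In both cases $s=-1$. The coefficient $2sq+1-1/\kappa$ in Lemma \ref{Wcone} is $0$ in the first case and $2$ in the second. Theorem \ref{radial} gives $\gamma(3,\frac13)=\gamma/3$. Put
\[
C_g=\big(N+\tfrac43\big)\gamma-\pi(N+1)\log3+\tfrac12\int|\nabla\psi|^2 .
\]
For given vortex positions, the least value of $\calG$ is then
\[
C_g+\mathcal V(\zeta_0,\dots,\zeta_N)\quad\text{if }d_0=1,\qquad C_g+\mathcal V(0,\zeta_1,\dots,\zeta_N)-b\quad\text{if }d_0=0 .
\]
By continuity, requiring $\zeta_j\ne0$ does not change $\mathcal V_{\rm free}$. The expansion and the selection rule now follow from Theorem \ref{main}.

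To bound $b$, let $a=7/2$. Apply Lemma \ref{dual} with $\nu=1$ and $\chi=r/\sqrt{r^2+a}$, for which $V=(r^2+a)^{-1}+3a(r^2+a)^{-2}$. This gives
\[
\frac\gamma\pi=J_1(F_1)\ge\frac32-\frac12\log a-\frac7{4a}=1-\frac12\log a .
\]
Next, use \eqref{gammaJ} with $\varphi=r^2/(r^2+a)$. The three terms of $J_2(\varphi)$ are $\frac13$, $-2-2\log a$ and $\frac{7a}{12}$. Hence
\[
\frac3\pi\,\gamma\big(3,-\tfrac23\big)\le\frac38-2\log a .
\]
The two estimates give $3b/\pi\ge\frac{29}8-3\log3$, as claimed.

In the example, $N=0$ and $\psi^*=\tau\operatorname{Re}\zeta$. Therefore
\[
\mathcal V_{\rm tip}-\mathcal V_{\rm free}=\pi\max_{0\le x<1}\big(2\tau x+\log(1-x^2)\big).
\]
This is a continuous, strictly increasing function of $\tau\ge0$ with range $[0,\infty)$. It equals $b$ at exactly one value $\tau_c>0$.
\end{proof}

In particular, the rotationally symmetric data $g=e^{-2i\theta}$ give degree $0$ at the tip, whereas \cite[Theorem 5.1]{CGSS} predicts degree $1$. For $\tau>\tau_c$ the emitted vortex satisfies $|\zeta|/(1-|\zeta|^2)=\tau$. It therefore appears at a positive distance from the tip as $\tau$ crosses $\tau_c$.

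\begin{thebibliography}{99}

\bibitem{AP} R. Alicandro and M. Ponsiglione. Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach. \emph{J. Funct. Anal.}, 266:4890--4907, 2014.

\bibitem{AB} L. Almeida and F. Bethuel. Topological methods for the Ginzburg--Landau equations. \emph{J. Math. Pures Appl.}, 77:1--49, 1998.

\bibitem{BBH93} F. Bethuel, H. Brezis, and F. H\'elein. Asymptotics for the minimization of a Ginzburg--Landau functional. \emph{Calc. Var. Partial Differential Equations}, 1:123--148, 1993.

\bibitem{BBH} F. Bethuel, H. Brezis, and F. H\'elein. \emph{Ginzburg--Landau Vortices}. Birkh\"auser, 1994.

\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu. Lifting in Sobolev spaces. \emph{J. Anal. Math.}, 80:37--86, 2000.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei, and W. Yang. On Brezis' open problem 2.2. arXiv:2608.15957, 2026.

\bibitem{CLWY2} H.-G. Chen, Y. Liu, J. Wei, and W. Yang. On Brezis' open problem 2.4. arXiv:2610.34979, 2026.

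\bibitem{CGSS} C. Cofoid, D. Golovaty, E. Sandier, and P. Sternberg. A Ginzburg--Landau problem on a circular cone. arXiv:2504.15935, 2025.

\bibitem{dPF} M. del Pino and P. Felmer. On the basic concentration estimate for the Ginzburg--Landau equation. \emph{Differential Integral Equations}, 11:771--779, 1998.

\bibitem{DLMWY} M. del Pino, Y. Liu, M. Musso, J. Wei, and W. Yang. Nondegeneracy and Morse index of Ginzburg--Landau vortices. arXiv:2608.04976, 2026.

\bibitem{GPS} P. Gravejat, E. Pacherie, and D. Smets. On the stability of the Ginzburg--Landau vortex. \emph{Proc. Lond. Math. Soc.}, 125:1015--1065, 2022.

\bibitem{HH} R.-M. Herv\'e and M. Herv\'e. \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 11:427--440, 1994.

\bibitem{IJ} R. Ignat and R. L. Jerrard. Renormalized energy between vortices in some Ginzburg--Landau models on 2-dimensional Riemannian manifolds. \emph{Arch. Ration. Mech. Anal.}, 239:1577--1666, 2021.

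\bibitem{IN} R. Ignat and L. Nguyen. Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$. arXiv:2609.35398, 2026.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov, and A. Zarnescu. Uniqueness results for an ODE related to a generalized Ginzburg--Landau model for liquid crystals. \emph{SIAM J. Math. Anal.}, 46:3390--3425, 2014.

\bibitem{Jer} R. L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem{LM} L. Lassoued and P. Mironescu. Ginzburg--Landau type energy with discontinuous constraint. \emph{J. Anal. Math.}, 77:1--26, 1999.

\bibitem{LN} C. Long and D. R. Nelson. Liquid crystal ground states on hyperbolic cones. arXiv:2607.07930, 2026.

\bibitem{Mir} P. Mironescu. Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 323:593--598, 1996.

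\bibitem{MRV} A. Monteil, R. Rodiac, and J. Van Schaftingen. Ginzburg--Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold. \emph{Arch. Ration. Mech. Anal.}, 242:875--935, 2021.

\bibitem{San} E. Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.}, 152:379--403, 1998.

\bibitem{Str} M. Struwe. On the asymptotic behavior of minimizers of the Ginzburg--Landau model in 2 dimensions. \emph{Differential Integral Equations}, 7:1613--1624, 1994.

\bibitem{VZN} F. Vafa, G. H. Zhang, and D. R. Nelson. Defect absorption and emission for $p$-atic liquid crystals on cones. arXiv:2204.06576, 2022.

\end{thebibliography}

\end{document}
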